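\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypot}[theorem]{Hypothesis}

\def\R{\mathbb R}
\def\BB{\mathbb B}
\def\I{\mathrm i}
\def\cS{\mathcal S}
\def\cQ{\mathcal Q}
\def\cC{\mathcal C}
\def\loc{\mathrm{loc}}
\def\out{\mathrm{out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Two-way diffusion with an arbitrary weight]{The Harnack inequality and well-posedness for the two-way diffusion equation with an arbitrary weight}
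\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Two-way diffusion, indefinite weight, Harnack inequality, kinetic Fokker--Planck equation, positively increasing functions}
\subjclass[2020]{Primary 35B65, 35M12; Secondary 34B24, 35H10, 35Q84}

\begin{abstract}
We consider the equation
\[
w(x)\cdot\partial_t u=\dv_x\big(A(t,x)\nabla_x u\big),\qquad t\in\R^m,\quad x\in\R^d,
\]
with a measurable uniformly elliptic matrix $A$ and a measurable weight $w$ taking values in $\R^m$. The two-way diffusion equation and the kinetic Fokker--Planck equation are special cases.

Our main result describes all weights for which the scale invariant Harnack inequality holds. Let $1/\tau$ be the least modulus of a Dirichlet eigenvalue of the indefinite problem $-\Delta\varphi=\lambda(\xi\cdot w)\varphi$ in a ball. The inequality holds if and only if $\tau$ is a doubling and positively increasing function of the radius, uniformly in the centre and in $\xi$. In particular, its validity does not depend on $A$. No smoothness of $w$, bracket condition or regularity of a turning set is assumed.

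We also prove that for $m=1$ the forward--backward boundary value problem in a finite slab is well posed for every weight, whether or not the associated indefinite operator is similar to a self-adjoint one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If the real function $w$ takes both signs, then the two-way diffusion equation
\be\label{eq:tw}
w(x)u_t=u_{xx}
\ee
runs forward in $t$ where $w>0$ and backward where $w<0$. In a slab $0<t<T$ one therefore prescribes $u$ at $t=0$ on the first set and at $t=T$ on the second. Since the work of Beals \cite{Be}, the usual approach to this problem has been the spectral theory of $-\frac1w\frac{d^2}{dx^2}$. It succeeds when this operator is similar to a self-adjoint operator in $L^2(|w|dx)$, see \cite{Kar,Py}.

Volkmer \cite{Vo} discovered that similarity can fail. For odd weights with one turning point, the exact condition was found by Parfenov \cite{Pa} in the regular case and by Kostenko \cite{Ko} in the singular case. For a non-integrable weight on the line it says that the primitive of $w$ is positively increasing at $0$ and at $\infty$. From this criterion Kostenko derived well-posedness theorems for \eqref{eq:tw}, see \cite[\S6]{Ko}. Results for weights that are not odd can be found in \cite{CDT}.

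This approach leaves out the remaining weights, as well as all coefficients that depend on $t$. Here we work with the equation itself, in the general form
\be\label{eq:main}
w(x)\cdot\partial_tu=\dv\big(A(t,x)\nabla u\big),\qquad t\in\R^m,\quad x\in\Omega\subseteq\R^d.
\ee
The weight takes values in $\R^m$, and $A$ is only measurable and uniformly elliptic. The choice $w=1$ gives a parabolic equation, and $w=(1,x)$ gives the kinetic Fokker--Planck equation with velocity variable $x$. We ask two questions.
\begin{itemize}
\item[1)] For which weights do nonnegative solutions satisfy the Harnack inequality?
\item[2)] For which scalar weights is the forward--backward problem well posed?
\end{itemize}

For $w=1$ the first question is answered by Moser's theorem \cite{Mo}. For $w=(1,x)$, local boundedness is due to Pascucci and Polidoro \cite{PP}, H\"older continuity to Wang and Zhang \cite{WZ}, and the Harnack inequality to Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Zhu \cite{Zh1} proved H\"older estimates for $w=(1,b(x))$ under nondegeneracy assumptions coming from velocity averaging. Dietert and Hirsch \cite{DH} obtained weak Harnack inequalities for rough hypoelliptic equations from assumed estimates for a smooth comparison problem. For scalar weights of both signs, Paronetto \cite{Par2} proved a Harnack inequality under assumptions on the positive and negative parts of the weight and on the interface between them. All of these are sufficient conditions. Necessary and sufficient ones are known for forward parabolic equations, starting with Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC}; see also \cite{BB}. We are not aware of such a result for \eqref{eq:main} when $w$ changes sign or is vector valued.

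The second question goes back to Baouendi and Grisvard \cite{BG}, who treated $w=x$. Weak solutions are easy to construct. Uniqueness is usually derived from Green's formula and a trace inequality in $L^2(|w|dx)$, and this is where restrictions on $w$ enter, cf.\ \cite{Py,Par1}. For \eqref{eq:tw} there is also a probabilistic construction \cite{LMRW}. For the kinetic equation, whose weight is smooth, renormalized traces can replace the trace inequality \cite{Mi,Zh2}.

The paper is arranged as follows. Section \ref{sec:weak} contains the definition of weak solutions and a chain rule. The main result, Theorem \ref{th:main}, is stated in Section \ref{sec:crit}. For a ball $B$ and $\xi\in\R^m$, let $1/\tau_B(\xi)$ be the least modulus of an eigenvalue of
\be\label{eq:sp}
-\Delta\varphi=\lambda\,(\xi\cdot w)\,\varphi,\qquad \varphi\in H^1_0(B).
\ee
These numbers determine the shape of the natural cylinders. We prove that {\em the Harnack inequality in these cylinders holds if and only if $\tau_B(\xi)$ is doubling and positively increasing in the radius of $B$, uniformly in the centre and in $\xi$}. Thus the notion that governs similarity in \cite{Ko} appears again, but it is applied to the eigenvalues of \eqref{eq:sp}, which take the cancellation between the two signs into account. The criterion covers all polynomial weights with independent components, H\"ormander's condition, fractal turning sets, and weights for which similarity fails. For $d=1$ it is an explicit condition on the primitive of $w$ (Corollary \ref{cor:1d}).

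Sufficiency is proved in Section \ref{sec:suff}. We follow De Giorgi's scheme and use Kruzhkov's logarithmic transform in the way of Guerand and Imbert \cite{GI}. The derivation of $t$-regularity from velocity moments is borrowed from the kinetic Poincar\'e inequalities of \cite{AAMN,GM}. The new ingredient is that the directions of propagation are extracted, ball by ball, from the quadratic form of \eqref{eq:sp}. They take the place of the group law, the fundamental solution and the averaging lemmas, none of which is available here. Necessity is proved in Section \ref{sec:nec}.

In Section \ref{sec:wp} we show that {\em the forward--backward problem in a finite slab is well posed for every scalar weight}, in every dimension and with $t$-dependent coefficients (Theorem \ref{th:wp}). The key step is the existence of strong traces, obtained by a blow-up argument modelled on Vasseur's \cite{Va}.

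We do not treat lower order terms or the slab $T=\infty$, and we prove nothing new about the similarity problem itself.

\medskip
{\bf Notation.} The operators $\nabla$, $\dv$, $\Delta$ act in $x$, and $\partial_t$, $\dv_t$ act in $t$. Open balls are denoted by $B(x,r)$, $B_r=B(0,r)$ in $\R^d$ and by $\BB(t,s)$, $\BB_s=\BB(0,s)$ in $\R^m$. The ball $sB$ is concentric with $B$ and $s$ times as large. We write $v_B$ for the mean of $v$ over $B$ and $\|\cdot\|$ for an unweighted $L^2$ norm. The symbols $\sup$, $\inf$ and $\osc$ are meant in the essential sense, and $*$ is convolution in $t$.

\section{Weak solutions}\label{sec:weak}

The following assumptions are in force throughout.

\begin{hypot}\label{hyp}
The set $\Omega\subseteq\R^d$ is open and connected, and $w\in L^p_{\loc}(\Omega;\R^m)$, where $p=1$ if $d=1$, $p>1$ if $d=2$, and $p=d/2$ if $d\ge3$. The real measurable matrix $A$ satisfies $Az\cdot z\ge\Lambda^{-1}|z|^2$ and $|Az|\le\Lambda|z|$ for all $z\in\R^d$.
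\end{hypot}

By the Sobolev embedding,
\be\label{eq:qual}
\int_B|w|v^2\,dx\le C_B\|v\|_{H^1(B)}^2,\qquad B\Subset\Omega.
\ee
This serves only to make integrals meaningful and to justify approximations. None of the constants in Theorem \ref{th:local} depends on $C_B$.

A real function $u$ on an open set $Q\subset\R^m\times\Omega$ is a {\em solution} of \eqref{eq:main} if $u,\nabla u\in L^2_{\loc}(Q)$ and
\[
\iint u\,w\cdot\partial_t\eta=\iint A\nabla u\cdot\nabla\eta,\qquad \eta\in C_c^\infty(Q).
\]

\begin{lemma}\label{lem:chain}
Let $u$ be a solution in $Q$, and let $\beta\in C^2(\R)$ have a bounded second derivative. Then
\be\label{eq:chain}
\iint\beta(u)\,w\cdot\partial_t\eta=\iint A\nabla u\cdot\nabla\big(\beta'(u)\eta\big),\qquad \eta\in C_c^\infty(Q).
\ee
\end{lemma}

\begin{proof}
Let the subscript $\varepsilon$ denote mollification in $t$. Since $w$ does not depend on $t$, we have $w\cdot\partial_tu_\varepsilon=\dv(A\nabla u)_\varepsilon$. By \eqref{eq:qual} this equation may be tested with $\beta'(u_\varepsilon)\eta$, which gives
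\[
\iint\beta(u_\varepsilon)\,w\cdot\partial_t\eta=\iint(A\nabla u)_\varepsilon\cdot\nabla\big(\beta'(u_\varepsilon)\eta\big).
\]
Locally, $u_\varepsilon\to u$ and $\nabla u_\varepsilon\to\nabla u$ in $L^2$, and so $u_\varepsilon\to u$ in $L^2(|w|\,dt\,dx)$. Pass to the limit along an a.e.\ convergent subsequence.
\end{proof}

Let $\cS(Q)$ consist of all functions $v=\gamma(u)$, where $u$ is a solution in $Q$ and $\gamma$ is convex and affine near $\pm\infty$. This class contains $u$ and $|u-k|$ for $k\in\R$, and it contains $(v-k)_+$ together with $v$. Apply \eqref{eq:chain} to mollifications of $\gamma$ and to their squares. In the limit we obtain, for $v\in\cS(Q)$ and $0\le\eta\in C_c^\infty(Q)$,
\begin{align}
\iint A\nabla v\cdot\nabla\eta&\le\iint v\,w\cdot\partial_t\eta,\label{eq:sub}\\
\iint A\nabla v\cdot\nabla(v\eta^2)&\le\iint v^2\eta\,w\cdot\partial_t\eta\qquad\text{if }v\ge0.\label{eq:sub2}
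\end{align}

\section{The Harnack inequality}\label{sec:crit}

\subsection{The criterion}
In Sections \ref{sec:crit}--\ref{sec:nec} we assume that $w$ is {\em nondegenerate}: for $\xi\neq0$, the function $\xi\cdot w$ does not vanish a.e.\ on any ball. Without this, every function of $\xi\cdot t$ would be a local solution for some $\xi\ne0$. For $B\Subset\Omega$ put
\be\label{eq:tau}
\tau_B(\xi)=\sup\Big\{\Big|\int_B(\xi\cdot w)\varphi^2\,dx\Big|:\ \varphi\in H^1_0(B),\ \|\nabla\varphi\|\le1\Big\}.
\ee
By the variational principle, this is the quantity defined through \eqref{eq:sp}. It is a norm on $\R^m$ and increases with $B$. Its dual unit ball
\[
K_B=\{t\in\R^m:\ |\xi\cdot t|<\tau_B(\xi)\text{ for all }\xi\ne0\}
\]
plays the role of the time interval $(-r^2,r^2)$ of the heat equation.

\begin{definition}\label{def:S}
The weight satisfies {\em condition} (S) in $\Omega$ if there are $D\ge1$ and $0<\theta\le1\le\nu$ such that
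\be\label{eq:S}
D^{-1}\Big(\frac{r'}{r}\Big)^{\nu}\tau_B(\xi)\le\tau_{B'}(\xi)\le D\Big(\frac{r'}{r}\Big)^{\theta}\tau_B(\xi)
\ee
for all $\xi\in\R^m$ and all balls $B'\subset B\Subset\Omega$ with radii $r'\le r$.
\end{definition}

For $\Omega=\R^d$, condition (S) holds precisely when there are $C\geq 1$ and $\delta\in(0,1)$ with
\be\label{eq:S2}
\tau_{2B}\le C\tau_B\quad\text{and}\quad\tau_{\delta B}\le\tfrac12\tau_B\qquad\text{for all balls }B.
\ee
Indeed, one iterates \eqref{eq:S2} and uses $B\subset(2r/r')B'\subset3B$. The first inequality in \eqref{eq:S2} is doubling, and the second is a uniform version of positive increase.

\begin{definition}\label{def:H}
Equation \eqref{eq:main} satisfies {\em the Harnack inequality} in $\Omega$ if there are $C_0,C_1,\kappa_0>0$ with the following property. For every ball $B$ with $2B\Subset\Omega$ there is $e\in\R^m$ such that the cylinders
\[
Q_-=(\kappa_0K_{2B}-e)\times B,\qquad Q_+=\kappa_0K_{2B}\times B
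\]
lie in $Q_0=C_0K_{2B}\times2B$, and
\be\label{eq:H}
\sup_{Q_-}u\le C_1\inf_{Q_+}u
\ee
for every nonnegative solution $u$ in $Q_0$.
\end{definition}

The vector $e$ is the time lag. Its direction may change from one ball to another.

\begin{theorem}\label{th:main}
Let $\Omega=\R^d$ and let $w$ be nondegenerate. The following are equivalent:
\begin{itemize}
\item[(i)] the Harnack inequality holds for $A=I$;
\item[(ii)] the Harnack inequality holds for every $A$ as in Hypothesis \ref{hyp}, with constants that depend on $A$ only through $\Lambda$;
\item[(iii)] the weight satisfies condition {\rm(S)}.
\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is proved in Section \ref{sec:nec}. The implication (iii)$\Rightarrow$(ii) is contained in the next theorem, which is proved in Section \ref{sec:suff}. We write $\cQ(t_0,B)=(t_0+C_0K_B)\times B$.

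\begin{theorem}\label{th:local}
Let $w$ be nondegenerate and satisfy {\rm(S)} in an arbitrary domain $\Omega$. Then the Harnack inequality holds in $\Omega$, and all solutions are locally H\"older continuous. Moreover, if $B\Subset\Omega$ and $u$ is a bounded solution in $\cQ(t_0,B)$, then
\be\label{eq:osc}
\osc_{\cQ(t_0,sB)}u\le Cs^\alpha\osc_{\cQ(t_0,B)}u,\qquad 0<s\le1.
\ee
The positive constants $C,C_0,C_1,\kappa_0,\alpha$ depend only on $d,m,\Lambda,D,\theta,\nu$.
\end{theorem}

\begin{corollary}
If {\rm(S)} holds in $\R^d$, then every bounded solution in $\R^m\times\R^d$ is constant.
\end{corollary}

\begin{proof}
Use \eqref{eq:osc} with $B=B_R$ and $s=r/R$, and let $R\to\infty$. By \eqref{eq:S}, the cylinders $\cQ(0,B_r)$ exhaust the space.
\end{proof}

\subsection{The case $d=1$}
For a ball $B$ of radius $r$ in any dimension, set
\[
N_B(\xi)=r^{1-d/2}\sup\Big\{\Big|\int_B(\xi\cdot w)\psi\,dx\Big|:\ \psi\in H^1_0(B),\ \|\nabla\psi\|\le1\Big\}.
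\]
Write $\psi=\psi\chi$ with a cutoff function $\chi\in C_c^\infty(2B)$. Polarization of \eqref{eq:tau} then gives
\be\label{eq:Ntau}
N_B\le C\tau_{2B}.
\ee

\begin{corollary}\label{cor:1d}
Let $\Omega=\R$, let $w\in L^1_{\loc}(\R;\R^m)$ be nondegenerate, and put $W(x)=\int_0^xw$. The Harnack inequality holds if and only if
\[
\sigma_B(\xi):=\int_B|\xi\cdot(W-W_B)|^2\,dx
\]
satisfies $\sigma_{2B}\le C\sigma_B$ with one constant $C$ for all intervals $B$.
\end{corollary}

\begin{proof}
Integration by parts gives $N_B^2=r\sigma_B$. Hence $N_{B'}\le(r'/r)^{1/2}N_B$ for $B'\subset B$. Further, $\tau_B\le CN_B$, because $\|(\varphi^2)'\|\le Cr^{1/2}\|\varphi'\|^2$ on $H^1_0(B)$. Together with \eqref{eq:Ntau}, this shows that if one of $N_B$, $\tau_B$ is doubling, then the two are comparable and \eqref{eq:S2} holds. Now apply Theorem \ref{th:main}.
\end{proof}

\subsection{Examples}

\begin{example}
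Let the components of $w$ be linearly independent polynomials of degree at most $k$. All norms on the polynomials of degree at most $k$ are equivalent, so
\[
\tau_B(\xi)\asymp r^2\sup_B|\xi\cdot w|.
\]
Hence (S) holds in $\R^d$ with $\nu=k+2$. For $w=1$ and $w=(1,x)$ we recover the Harnack inequalities of \cite{Mo} and \cite{GIMV} for equations without lower order terms.

Next let $w\in C^{k+1}$, and let its derivatives of order at most $k$ span $\R^m$ at some point. This is H\"ormander's condition for the fields $\partial_{x_j}$ and $w\cdot\partial_t$. On a small ball near that point, the Taylor polynomial of $\xi\cdot w$ has supremum at least $cr^k|\xi|$, while the remainder is $O(r^{k+1}|\xi|)$. So (S) holds in a neighbourhood of the point.
\end{example}

\begin{example}
Let $m=1$ and $|w|\le1$. Suppose that every ball $B$ contains a ball of comparable radius on which $w\ge c$ or $w\le-c$, with a fixed $c>0$. Then $\tau_B(1)\asymp r^2$ and (S) holds. The turning set may be a snowflake curve, for instance.
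\end{example}

\begin{example}
Let $d=m=1$ and $B=(x_0-r,x_0+r)$. For $w=(\sgn x)/(1+|x|)$ we have $\sigma_B(1)\asymp r^3(1+|x_0|+r)^{-2}$. For $w=\sgn\sin x$ we have $\sigma_B(1)\asymp\min(r^3,r)$. Both weights satisfy the Harnack inequality, although in both cases the indefinite operator has a singular critical point at $0$, see \cite[\S4]{Ko}. On the other hand, the inequality fails for $w=\exp(-1/|x|)$.
\end{example}

\begin{example}
Let $d=1$ and $w=(1,|x|^a\sgn x)$, where $a>-1$ and $a\ne0$. By scaling, it suffices to check Corollary \ref{cor:1d} for $r=1$. The components of $y\mapsto W(x_0+y)$ span a plane in $L^2(-2,2)$ modulo constants. This plane depends continuously on $x_0$ and tends to the span of $y$ and $y^2$ as $|x_0|\to\infty$. None of these planes has a nonzero element that is constant on $(-1,1)$. By compactness, the Harnack inequality holds.
\end{example}

\section{Proof of Theorem \ref{th:local}}\label{sec:suff}

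In this section $c$ and $C$ denote positive constants that depend only on $d,m,\Lambda,D,\theta,\nu$. Any further dependence is shown by a subscript.

\subsection{Normal position}
Let $B=B(x_0,r)$ with $2B\Subset\Omega$. The substitution $x=x_0+ry$, $t=t_0+Ls$, with an invertible matrix $L$, replaces $w$ by $r^2L^{-1}w(x_0+ry)$ and each body $K$ by $L^{-1}K$. It preserves $\Lambda$ and \eqref{eq:S}. By John's ellipsoid theorem we can arrange that
\[
B=B_1,\qquad \BB_1\subset K_{B_2}\subset\BB_{\sqrt m}.
\]
We then say that $B$ is in {\em normal position}, and we assume this from now on. By \eqref{eq:S},
\be\label{eq:size}
\BB_{c\rho^\nu}\subset K_{B'}\subset\BB_{C\rho^\theta}\qquad\text{for every ball $B'\subset B_2$ of radius $\rho$}.
\ee
Polarization gives
\be\label{eq:form}
\Big|\int wf_1f_2\,dx\Big|\le C\|\nabla f_1\|\,\|\nabla f_2\|,\qquad f_1,f_2\in H^1_0(B_2).
\ee
Moreover,
\be\label{eq:form2}
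\Big|\int wf^2\,dx\Big|\le C\rho^\theta\big(\|\nabla f\|^2+\rho^{-2}\|f\|^2\big),\qquad f\in H^1_0(B_{15/8}),\quad 0<\rho\le1.
\ee
For $\rho>1/16$ this follows from \eqref{eq:form}. For smaller $\rho$, take a partition of unity $\sum\chi_i^2=1$ subordinate to balls of radius $\rho$ with bounded overlap, and apply \eqref{eq:size} to each $\chi_if$.

For $Q=\BB(t_0,s)\times B_R$ we write $Q^\delta=\BB(t_0,s+\delta)\times B_{R+\delta}$. Whenever this notation is used, $0<\delta\le1$ and $R+\delta\le15/8$.

\begin{lemma}\label{lem:energy}
If $0\le v\in\cS(Q^\delta)$, then $\|\nabla v\|_{L^2(Q)}\le C\delta^{-1/\theta}\|v\|_{L^2(Q^\delta)}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:sub2} with a cutoff $\eta=\zeta(t)\chi(x)$ that equals $1$ on $Q$ and satisfies $|\nabla\chi|\le C/\delta$ and $|\partial_t\zeta|\le C\delta^{-1}\zeta^{1-\theta}$. A power of a standard cutoff has the last property. By \eqref{eq:form2},
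\[
\Big|\int wf^2\,dx\Big|\le\varepsilon\|\nabla f\|^2+C\varepsilon^{1-2/\theta}\|f\|^2,\qquad 0<\varepsilon\le1.
\]
For each $t$ with $\zeta(t)>0$ take $f=v\chi$ and $\varepsilon=\varepsilon_0\delta\zeta(t)^\theta$. The right-hand side of \eqref{eq:sub2} is then at most
\[
C\varepsilon_0\|\nabla(v\eta)\|^2+C_{\varepsilon_0}\delta^{-2/\theta}\|v\|^2_{L^2(Q^\delta)}.
\]
The left-hand side is at least $c\|\eta\nabla v\|^2-C\delta^{-2}\|v\|_{L^2(Q^\delta)}^2$. Choose $\varepsilon_0$ small.
\end{proof}

\subsection{Directions of propagation}

\begin{lemma}\label{lem:dir}
There are $e_1,\dots,e_m\in\R^m$ with $|e_i|\le C$ and $|\det(e_1,\dots,e_m)|\ge c$ that have the following property. Let $G\subset\R^m$ be open, $R>1$ and $v\in\cS(G\times B_R)$. Put $\bar v(t)=v(t,\cdot)_{B_1}$ and $g(t)=\|\nabla v(t,\cdot)\|_{L^2(B_1)}$. Then, in the sense of distributions on $G$,
\be\label{eq:dir}
e_i\cdot\partial_t\bar v\le f_i+\dv_tF_i,\qquad\text{where }|f_i|+|F_i|\le Cg.
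\ee
If $v$ is a solution, then equality holds.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. By \eqref{eq:S} there is $\varphi\in H^1_0(B_{1/2})$ with $\|\nabla\varphi\|\le1$ and $|\int(\xi\cdot w)\varphi^2|\ge c$. Let $\varphi_\rho$ be its mollification at scale $\rho<1/2$, and write
\[
\varphi^2=(\varphi-\varphi_\rho)^2+\psi,\qquad\psi=\varphi_\rho(2\varphi-\varphi_\rho).
\]
Since $\|\varphi-\varphi_\rho\|\le\rho$, the first term contributes at most $C\rho^\theta$ to the integral, by \eqref{eq:form2}. Fixing a small $\rho$, we obtain $\psi\in H^1_0(B_1)$ with $\|\nabla\psi\|\le C$ and $|\int(\xi\cdot w)\psi|\ge c$.

The image of the closed unit ball of $H^1_0(B_1)$ under $\psi\mapsto\int w\psi$ is convex, symmetric and compact, and it is bounded by $C$ in view of \eqref{eq:Ntau}. By what we have just shown, it contains $\BB_c$. So there are $\psi_1,\dots,\psi_m$ with $\|\nabla\psi_i\|\le C$ for which the vectors $\int w\psi_i$ form the standard basis. Split each $\psi_i$ into its positive and negative parts. As the determinant is multilinear, we can choose one part $\varphi_i\ge0$ of each $\psi_i$ so that the vectors $e_i=\int w\varphi_i$ satisfy $|\det(e_1,\dots,e_m)|\ge2^{-m}$.

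Test \eqref{eq:sub} with $\zeta(t)\varphi_i(x)$, where $\zeta\ge0$. This gives
\[
\dv_t\int wv\varphi_i\,dx\le f_i:=-\int A\nabla v\cdot\nabla\varphi_i\,dx,
\]
with equality for solutions. Here $\int wv\varphi_i\,dx=\bar ve_i-F_i$, where $F_i=\int w(\bar v-v)\varphi_i\,dx$. The function $\bar v-v$ extends from $B_1$ to an element of $H^1_0(B_2)$ of norm at most $Cg$. Thus $|F_i|\le Cg$ by \eqref{eq:form}.
\end{proof}

Let
\[
P=\Big\{\sum s_ie_i:\ 0\le s_i\le1\Big\}.
\]
Let $\pi$ be a compactly supported probability density of bounded variation on $\R^m$, and let $\sigma$ be the measure $\pi+|\partial_t\pi|$. Convolve \eqref{eq:dir} with $\pi$ and integrate along a segment. For $h\in P$ we get
\be\label{eq:transport}
(\bar v*\pi)(t)\le(\bar v*\pi)(t-h)+C\int_0^1(g*\sigma)(t-sh)\,ds
\ee
for almost all $t$ such that $t-sh-\supp\pi\subset G$ for $0\le s\le1$.

\subsection{Local boundedness}
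The next lemma replaces the Sobolev inequality. Put $n=(d+m\nu)/2$.

\begin{lemma}\label{lem:sob}
Let $0\le v\in\cS(Q^\delta)$ with $v,\nabla v\in L^2(Q^\delta)$, and let $0<r\le(c\delta)^{1/\theta}$. Then
\[
\big\|\big(v-Cr^{-n}\|v\|_{L^2(Q^\delta)}\big)_+\big\|_{L^2(Q)}\le Cr\|\nabla v\|_{L^2(Q^\delta)}.
\]
\end{lemma}

\begin{proof}
Let $Q=\BB(t_0,s)\times B_R$. Fix $x\in B_R$ and put $r_j=2^{-j}r$ and $B^j=B(x,r_j)$. Let $P_j$ be the parallelepiped obtained by putting $B^j$ in normal position, applying Lemma \ref{lem:dir}, and returning to the present coordinates. It lies in $CK_{B^j}$ and contains a translate of $cK_{B^j}$. Let $p_j$ be the uniform probability density on $P_j$, and set
\[
\pi_j=p_j*p_{j+1}*p_{j+2}*\cdots.
\]
Since $K_{B^{j+i}}\subset D2^{-i\theta}K_{B^j}$, the convolution converges, and $\pi_j$ is supported in $CK_{B^j}$.

When $B^j$ is in normal position, the convex set $P_{j+1}$ contains a ball of radius $c$. In those coordinates $p_{j+1}$, and hence $\pi_{j+1}$, has total variation at most $C$. Apply \eqref{eq:transport} to the ball $B^j$ with $\pi=\pi_{j+1}$, and average over $h\in P_j$. Put
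\[
g_j(t)=r_j\big(|\nabla v(t,\cdot)|^2\big)_{B^j}^{1/2}.
\]
The Poincar\'e inequality gives $|v_{B^{j+1}}-v_{B^j}|\le Cg_j$, and so we arrive at
\be\label{eq:tele}
v_{B^{j+1}}*\pi_{j+1}\le v_{B^j}*\pi_j+g_j*\sigma_j\qquad\text{a.e.\ in }\BB(t_0,s).
\ee
Here $\sigma_j$ is a positive measure of mass at most $C$, supported in $CK_{B^j}$. The restriction on $r$ and \eqref{eq:size} ensure that $2B^j\subset B_{R+\delta}$ and that all these supports lie in $\BB_{\delta/2}$.

Suppose that $x$ is a Lebesgue point of $y\mapsto v(\cdot,y)\in L^2(\BB(t_0,s+\delta))$. Then $v_{B^j}*\pi_j\to v(\cdot,x)$ in $L^2(\BB(t_0,s))$. By the Cauchy--Schwarz inequality and \eqref{eq:size},
\[
v_{B^0}*\pi_0\le Cr^{-d/2}|P_0|^{-1/2}\|v\|_{L^2(Q^\delta)}\le Cr^{-n}\|v\|_{L^2(Q^\delta)}=:k.
\]
Summing \eqref{eq:tele} over $j$, we find that for almost all $x$
\[
\|(v(\cdot,x)-k)_+\|_{L^2(\BB(t_0,s))}\le C\sum_{j\ge0}\|g_j\|_{L^2(\BB(t_0,s+\delta))}.
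\]
As a function of $x$, the $j$th term has norm at most $r_j\|\nabla v\|_{L^2(Q^\delta)}$ in $L^2(B_R)$. Minkowski's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sup}
If $0\le v\in\cS(Q^\delta)$, then $\sup_Qv\le C_\delta\|v\|_{L^2(Q^\delta)}$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to find $\varepsilon=\varepsilon(\delta)>0$ such that $\|v\|_{L^2(Q^\delta)}\le\varepsilon$ implies $v\le1$ in $Q$. Put $v_k=(v-1+2^{-k})_+$, and let $Y_k$ be the $L^2$ norm of $v_k$ on $Q^{2^{-k}\delta}$. We may assume that $Y_k>0$ for all $k$. We claim that $Y_k\le\varepsilon M^{-k}$, where $M=2^{1+n/\theta}$.

Assume this for some $k$. Define $r$ by $Cr^{-n}Y_k=2^{-k-1}$, with the constant of Lemma \ref{lem:sob}. Then $r\le C\varepsilon^{1/n}2^{-k/\theta}$. For small $\varepsilon$ we may therefore apply Lemma \ref{lem:sob} to $v_k$ on $Q^{2^{-k-1}\delta}$ with the margin $2^{-k-2}\delta$. Applying Lemma \ref{lem:energy} with the same margin, we obtain
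\[
Y_{k+1}\le Cr(2^k/\delta)^{1/\theta}Y_k\le C_\delta\,\varepsilon^{1/n}Y_k\le M^{-1}Y_k
\]
if $\varepsilon$ is small enough. This proves the claim, and so $(v-1)_+=0$ in $Q$.
\end{proof}

Taking $v=|u|$, we see that solutions are locally bounded.

\subsection{Spreading of positivity}
Let $e=\frac12\sum e_i$ be the centre of $P$. Fix $\kappa\in(0,1/8)$ and $C_0$, depending only on the structural constants, so that $\BB(e,4\kappa)\subset P$ and $|e|+5\kappa\le C_0-1$. Put
\[
\cC_0=\BB_{C_0}\times B_2,\qquad \cC_+=\BB_\kappa\times B_1,\qquad Z(t,x,\delta)=\BB(t,\delta)\times B(x,\delta).
\]

\begin{lemma}\label{lem:spread}
Let $u\ge0$ be a solution in $\cC_0$. Suppose that $u\ge1$ in $Z(t_1,x_1,\delta)$, where $|t_1+e|<2\kappa$, $|x_1|\le5/4$ and $0<\delta\le\kappa$. Then $u\ge c_\delta>0$ in $\cC_+$.
\end{lemma}

\begin{proof}
Let $M\ge1$ and $\varepsilon=\exp(-M)$. For $s\ge0$ set
\[
\gamma(s)=\int_{\min(s+\varepsilon,1)}^1\frac{(1-y)^2}{y}\,dy,
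\]
and extend $\gamma$ to a convex $C^2$ function on $\R$ that is affine near $-\infty$. On $[0,\infty)$ we have
\[
\gamma''\ge(\gamma')^2,\qquad 0\le\gamma\le M,\qquad\gamma(s)\ge-\log(s+\varepsilon)-2.
\]
The function $v=\gamma(u)$ belongs to $\cS(\cC_0)$ and vanishes in $Z(t_1,x_1,\delta)$.

Let $\eta=\zeta(t)\chi(x)$ be a cutoff in $\cC_0$ that equals $1$ on $\BB_{C_0-1}\times B_{3/2}$. By \eqref{eq:chain}, and by \eqref{eq:form} with $f_1=v\chi$ and $f_2=\chi$,
\[
c\|\eta\nabla v\|^2\le\iint v\,w\cdot\partial_t(\eta^2)-2\iint\eta A\nabla v\cdot\nabla\eta\le C\|\eta\nabla v\|+CM.
\]
Hence the $L^2$ norm of $\nabla v$ on $\BB_{C_0-1}\times B_{3/2}$ is at most $C\sqrt M$.

Let $\pi$ be a smooth probability density supported in $\BB_{\delta/2}$. For $|t-t_1|<\delta$, the function $v(t,\cdot)$ vanishes on $B(x_1,\delta)$, so that $\bar v(t)\le C_\delta\|\nabla v(t,\cdot)\|_{L^2(B_{3/2})}$. Therefore $(\bar v*\pi)(t_1)\le C_\delta\sqrt M$. If $|t|<2\kappa$, then $t-t_1\in P$, and \eqref{eq:transport} gives $(\bar v*\pi)(t)\le C_\delta\sqrt M$.

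Integrate this bound over $\BB_{2\kappa}$ and use the Poincar\'e inequality in $x$. It follows that the $L^1$ norm of $v$ on $\BB_{3\kappa/2}\times B_{3/2}$ is at most $C_\delta\sqrt M$. Since $v\le M$, its $L^2$ norm there is at most $C_\delta M^{3/4}$. By Lemma \ref{lem:sup},
\[
-\log(u+\varepsilon)\le C_\delta M^{3/4}+2\qquad\text{in }\cC_+.
\]
Choose $M$ so large that the right-hand side is at most $M-\log2$. Then $u\ge\varepsilon$ in $\cC_+$.
\end{proof}

\subsection{H\"older continuity}
We use the inequality of Ne\v cas \cite{Ne}: on the unit ball of $\R^m$, the distance in $L^2$ from a function $f$ to the constants is at most $C\|\partial_tf\|_{H^{-1}}$.

\begin{lemma}\label{lem:osc}
Every bounded solution in $\cC_0$ satisfies $\osc_{\cC_+}u\le(1-c)\osc_{\cC_0}u$.
\end{lemma}

\begin{proof}
Let $G$ be a ball of radius $1$ in $\R^m$, and consider first any solution $u$ in a neighbourhood of the closure of $G\times B_1$. By the case of equality in Lemma \ref{lem:dir}, the inequality of Ne\v cas, and the Poincar\'e inequality in $x$, there is a constant $l$ with
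\[
\|u-l\|_{L^2(G\times B_1)}\le C\|\nabla u\|_{L^2(G\times B_1)}.
\]
Apply Lemma \ref{lem:sup} to $|u-l|$. We use the result for a small ball $B'=B(x_1,\rho)$ in place of $B_1$. It then reads
\be\label{eq:small}
\osc_{(t_1+\frac12E)\times\frac12B'}u\le C\rho\Big(\frac1{|E|\,|B'|}\iint_{(t_1+E)\times B'}|\nabla u|^2\Big)^{1/2},
\ee
where $E$ is an ellipsoid with $E\subset K_{2B'}\subset\sqrt m\,E$.

Now let $0\le u\le1$ in $\cC_0$. By Lemma \ref{lem:energy}, the $L^2$ norm of $\nabla u$ on $\BB(-e,3\kappa)\times B_{3/2}$ is at most $C$. Let $\rho$ be so small that $K_{2B'}\subset\BB_\kappa$ for all $x_1\in B_1$. By Fubini's theorem we can choose first $x_1\in B_1$, and then $t_1\in\BB(-e,\kappa)$, so that the mean value in \eqref{eq:small} is at most $C$. Fix $\rho$ so that the right-hand side of \eqref{eq:small} is at most $1/2$.

By \eqref{eq:size}, the set on the left of \eqref{eq:small} contains $Z(t_1,x_1,\delta)$ with $\delta=c\rho^\nu$. One of the functions $4u$ and $4(1-u)$ is at least $1$ there, and Lemma \ref{lem:spread} applies to it.
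\end{proof}

We have $\cC_0\subset\cQ(0,B_2)$, and $\cQ(0,sB_2)\subset\cC_+$ for a fixed small $s$, by \eqref{eq:size}. Iteration of Lemma \ref{lem:osc} gives \eqref{eq:osc}. Together with local boundedness and the first inclusion in \eqref{eq:size}, this shows that solutions are locally H\"older continuous.

\subsection{The Harnack inequality}
We first show that the constant in Lemma \ref{lem:spread} decays at most like a power of $\delta$.

\begin{lemma}\label{lem:growth}
There is $a>0$, depending only on the structural constants, with the following property. Let $u\ge0$ be a solution in $\cC_0$, and let $u\ge1$ in $Z(t_0,x_0,\delta)$, where $|t_0+e|\le3\kappa/2$, $|x_0|\le5/4$ and $0<\delta\le\kappa$. Then $u\ge c\delta^a$ in $\cC_+$.
\end{lemma}

\begin{proof}
Put $\kappa_0=\kappa/\sqrt m$, $B^j=B(x_0,2^{-j})$ and $K_j=K_{2B^j}$. By \eqref{eq:S}, the set $\kappa_0K_{j+1}$ contains a fixed multiple of $K_j$. Lemma \ref{lem:spread}, applied with $B^j$ in normal position, therefore provides a vector $h_j\in CK_j$ such that
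\[
\inf_{(t+h_j+\kappa_0K_j)\times B^j}u\ge c\inf_{(t+\kappa_0K_{j+1})\times B^{j+1}}u,
\]
provided that $(t+h_j+C_0K_j)\times2B^j\subset\cC_0$. By \eqref{eq:size} we can fix $j_0$ so large that $2B^{j_0}\subset B_2$, $C_0K_{j_0}\subset\BB_\kappa$ and $\sum_{j\ge j_0}|h_j|<\kappa/2$.

There is $J\ge j_0$ with $2^J\le C\delta^{-1/\theta}$ such that $(t_0+\kappa_0K_J)\times B^J\subset Z(t_0,x_0,\delta)$. Apply the inequality above for $j=J-1,\dots,j_0$. We obtain
\[
u\ge c^{J}\ge c\delta^a\qquad\text{in }(t_1+\kappa_0K_{j_0})\times B^{j_0},
\]
where $|t_1-t_0|<\kappa/2$. This set contains $Z(t_1,x_0,c)$. One more application of Lemma \ref{lem:spread} completes the proof.
\end{proof}

The last step is a standard point selection argument, cf.\ \cite{DGV}. Let $u\ge0$ be a solution in $\cC_0$. For $0\le s\le1$, let $\cC^s$ be the closure of $\BB(-e,\kappa+s\kappa/2)\times B_{1+s/4}$. We may assume that $\max_{\cC^0}u>0$. Put $b=a\nu/\theta$. The function $(1-s)^b\max_{\cC^s}u$ attains its maximum at some $s_0<1$. Set $\ell=1-s_0$ and
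\[
M=\max_{\cC^{s_0}}u=u(t_0,x_0),\qquad (t_0,x_0)\in\cC^{s_0}.
\]
Then $u\le2^bM$ in $\cC^{s_0+\ell/2}$. By \eqref{eq:size}, this set contains $\cQ(t_0,B(x_0,\rho))$ with $\rho=c\ell^{1/\theta}$. By \eqref{eq:osc} and \eqref{eq:size}, we have $u\ge M/2$ in $Z(t_0,x_0,\delta)$ with $\delta=c\ell^{\nu/\theta}$. Lemma \ref{lem:growth} now gives
\[
\inf_{\cC_+}u\ge c\,\ell^bM\ge c\max_{\cC^0}u.
\]
Since $\kappa_0K_{B_2}\subset\BB_\kappa$ and $\BB_{C_0}\subset C_0K_{B_2}$, this implies \eqref{eq:H}. Theorem \ref{th:local} is proved.\qed

\section{Necessity of condition (S)}\label{sec:nec}

Let $\Omega=\R^d$, and assume that the Harnack inequality holds for $A=I$. In this section, constants depend only on $d$ and on the constants in Definition \ref{def:H}. Fix $\xi\ne0$ and write $g=\xi\cdot w$, $\tau_B=\tau_B(\xi)$ and $N_B=N_B(\xi)$.

If $U\ge0$ solves
\be\label{eq:scalar}
g(x)U_s=\Delta U
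\ee
in $\R\times2B$, then $U(\xi\cdot t,x)$ solves \eqref{eq:main}. The map $t\mapsto\xi\cdot t$ sends $K_{2B}$ onto $(-\tau_{2B},\tau_{2B})$. Hence
\be\label{eq:H1}
\sup_{(-s_B-T,\,-s_B+T)\times B}U\le C_1\inf_{(-T,T)\times B}U,\qquad T=\kappa_0\tau_{2B},
\ee
where $s_B$ does not depend on $U$ and $|s_B|\le C_0\tau_{2B}$.

\subsection{Doubling}
The idea is that a short pulse on the boundary stays short while it crosses a region where the weight is small. This is incompatible with \eqref{eq:H1}.

\begin{lemma}\label{lem:doub}
For every ball $B$ we have $\tau_{4B}\le CN_B$.
\end{lemma}

\begin{proof}
By scaling, let $B=B_1$, and write $N=N_{B_1}>0$. Fix a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. Fix $f_0\in C_c^\infty(-1,1)$ with $0\le f_0\le1=f_0(0)$. For $L>0$ write
\[
f(s)=f_0(s/L)=\int\hat f(\omega)\exp(\I\omega s)\,d\omega.
\]

Let $J$ be a bounded convex domain. For $\omega\in\R$, the Lax--Milgram lemma gives a unique $\psi_\omega\in\chi+H^1_0(J)$ with $\Delta\psi_\omega=\I\omega g\psi_\omega$. It depends continuously on $\omega$, and its $H^1$ norm is $O(1+|\omega|)$. Thus
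\[
U^J(s,\cdot)=\int\hat f(\omega)\exp(\I\omega s)\psi_\omega\,d\omega
\]
is a real solution of \eqref{eq:scalar}. It belongs to $H^1(\R;H^1(J))$ and has the boundary values $f\chi$.

Solutions $Y$ in this space obey the maximum principle. Indeed, if $l\ge0$ and $Y\le l$ on $\R\times\partial J$, then testing with $(Y-l)_+$ gives
\[
\iint|\nabla(Y-l)_+|^2=-\frac12\iint g\,\partial_s\big((Y-l)_+^2\big)=0.
\]

Now let $|y|=2$, $B'=B(y,4/3)$ and $J=B_1\cap2B'$. Put $U=U^{2B'}$. By the maximum principle, $U\ge0$, and $U\ge U^J$ in $\R\times J$. Let $h$ be the harmonic function in $J$ with boundary values $\chi$. Since $\chi=1$ near the point $-y/3\in\partial J$, we have $h\ge c$ on the ball $E=B(5y/12,1/12)\Subset B_1\cap B'$.

For this $J$, the function $z=\psi_\omega-h\in H^1_0(J)$ solves $\Delta z=\I\omega g(h+z)$. Multiply by $\bar z$, integrate, and take the real part:
\[
\|\nabla z\|^2\le|\omega|\,\Big|\int gh\bar z\,dx\Big|\le C|\omega|N\|\nabla(hz)\|\le C|\omega|N\|\nabla z\|.
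\]
In the last step we used $0\le h\le1$, the bound $|\nabla h|\le C/\dist(\cdot,\partial J)$, and Hardy's inequality in a convex domain. Consequently
\[
\|U^J(0,\cdot)-h\|_{L^2(J)}\le CN\int|\omega\hat f(\omega)|\,d\omega\le CN/L.
\]
Take for $L$ a large fixed multiple of $N$. Then the mean of $U(0,\cdot)$ over $E$ is at least $c$.

Let $T=\kappa_0\tau_{2B'}$. The interval $(-s_{B'}-T,-s_{B'}+T)$ contains $k\ge T/L$ points $s_1,\dots,s_k$ at mutual distances at least $2L$. The functions $f(\cdot-s_j)$ have disjoint supports, so the solutions $U_j=U(\cdot-s_j,\cdot)$ satisfy $\sum_jU_j\le1$. On the other hand, \eqref{eq:H1} for the ball $B'$ shows that each $U_j$ is at least $c$ in $(-T,T)\times B'$. Hence $k\le C$, and so
\[
\tau_{B(y,8/3)}\le CN\qquad\text{for all }|y|=2.
\]

Finitely many of these balls cover the closure of $B_4$. Take a subordinate partition of unity $\sum\chi_i^2=1$. For $\varphi\in H^1_0(B_4)$ we get
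\[
\Big|\int g\varphi^2\,dx\Big|\le CN\sum_i\|\nabla(\chi_i\varphi)\|^2\le CN\|\nabla\varphi\|^2.\qedhere
\]
\end{proof}

By \eqref{eq:Ntau} it follows that $\tau_{4B}\le C\tau_{2B}$. This is the first inequality in \eqref{eq:S2}.

\subsection{Positive increase}
The logarithmic substitution below is familiar from the theory of form bounded potentials, cf.\ \cite{JMV}. We use it for the two potentials $\pm\mu g$ simultaneously, so that $g$ cancels.

\begin{lemma}\label{lem:pi}
For every ball $B$ we have $\int_0^1\tau_{\rho B}^2\,\rho^{-1}d\rho\le C\tau_B^2$.
\end{lemma}

\begin{proof}
Let $B=B_1$ and $\mu=\varepsilon/\tau_{B_4}$, where $0<\varepsilon<1/2$. The forms $\int(|\nabla\varphi|^2\pm\mu g\varphi^2)\,dx$ are coercive on $H^1_0(B_2)$. So there are $\psi_\pm\in1+H^1_0(B_2)$ with $\Delta\psi_\pm=\pm\mu g\psi_\pm$. Testing with their negative parts shows that $\psi_\pm\ge0$. By \eqref{eq:Ntau},
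\[
\|\nabla\psi_\pm\|\le C\mu N_{B_2}\le C\varepsilon.
\]
Fix $\varepsilon$ so small that the means of $\psi_\pm$ over $B_1$ lie in $[1/2,3/2]$. Apply \eqref{eq:H1} to $\exp(\pm\mu s)\psi_\pm(x)$. Since $\mu\tau_{B_2}\le1$, we obtain $c\le\psi_\pm\le C$ in $B_1$.

The functions $h_\pm=\log\psi_\pm\in H^1(B_1)$ are thus bounded by $C$, and they satisfy
\be\label{eq:ric}
\Delta h_\pm+|\nabla h_\pm|^2=\pm\mu g\qquad\text{in }B_1.
\ee
Put $H=h_++h_-$ and $q=|\nabla h_+|^2+|\nabla h_-|^2$. Adding the two equations gives $-\Delta H=q$. The mean of $H$ over the sphere of radius $\rho$ therefore has derivative $-c_d\,\rho^{1-d}\int_{B_\rho}q$. Since $|H|\le C$,
\be\label{eq:kato}
\int_0^1\Big(\rho^{2-d}\int_{B_\rho}q\,dx\Big)\frac{d\rho}{\rho}\le C.
\ee

For $\varphi\in C_c^\infty(B_\rho)$ we have $\int q|\varphi|=\int\nabla H\cdot\nabla|\varphi|$. So \eqref{eq:ric} gives
\[
\mu\Big|\int g\varphi\,dx\Big|\le\int|\nabla h_+||\nabla\varphi|\,dx+\int q|\varphi|\,dx\le C\Big(\int_{B_\rho}q\,dx\Big)^{1/2}\|\nabla\varphi\|.
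\]
Hence $\mu^2N_{B_\rho}^2\le C\rho^{2-d}\int_{B_\rho}q$. Insert this into \eqref{eq:kato}. The proof is finished by the bounds $\tau_{B_\rho}\le CN_{B_\rho}$ and $\tau_{B_4}\le C\tau_{B_1}$, which come from Lemma \ref{lem:doub} and doubling.
\end{proof}

As $\tau_{\rho B}$ increases with $\rho$, Lemma \ref{lem:pi} gives $\tau_{\delta B}^2\log(1/\delta)\le C\tau_B^2$. For a small fixed $\delta$ this is the second inequality in \eqref{eq:S2}. No constant depends on $\xi$, and so Theorem \ref{th:main} is proved.\qed

\section{Well-posedness of the forward--backward problem}\label{sec:wp}

\subsection{The result}
Now let $m=1$ and $0<T<\infty$. Apart from Hypothesis \ref{hyp}, we assume only that $w$ is not zero almost everywhere. Put $w_\pm=\max(\pm w,0)$ and $\Omega_\pm=\{\pm w>0\}$. Write $\|\cdot\|_w$ for the norm of $L^2_w:=L^2(\Omega,|w|dx)$.

Fix a ball $B_*\Subset\Omega$ and $\varphi_*\in C_c^\infty(B_*)$ with $\int w\varphi_*=1$. Let $V$ be the completion of $C_c^\infty(\Omega)$ in the norm $(\|\nabla v\|^2+\|v\|^2_{L^2(B_*)})^{1/2}$. By the Poincar\'e inequality, $V\subset H^1_{\loc}(\Omega)$ and
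\be\label{eq:poinc}
\|v\|_V\le C\Big(\|\nabla v\|+\Big|\int wv\varphi_*\,dx\Big|\Big),\qquad v\in V.
\ee
For bounded $\Omega$ we have $V=H^1_0(\Omega)$, and for $\Omega=\R$ the space $V$ consists of all $v$ with $v'\in L^2$.

For $u\in L^2(0,T;V)$, limits in $t$ are taken along the Lebesgue points of $t\mapsto u(t)\in V$. We say that $u(t)\to f$ on $E\subset\Omega$ if $\arctan u(t)\to\arctan f$ in measure on bounded subsets of $E$. Here $f$ may take the values $\pm\infty$. The boundary conditions are
\be\label{eq:bc}
u(t)\to\phi\ \text{ on }\Omega_+\text{ as }t\downarrow0,\qquad u(t)\to\phi\ \text{ on }\Omega_-\text{ as }t\uparrow T.
\ee

\begin{theorem}\label{th:wp}
For every $\phi\in L^2_w$ there is exactly one solution $u\in L^2(0,T;V)$ of \eqref{eq:main} that satisfies \eqref{eq:bc}. The limits of $u(t)$ on $\Omega_-$ as $t\downarrow0$ and on $\Omega_+$ as $t\uparrow T$ also exist. They form a function $\phi^{\out}\in L^2_w$, and
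\be\label{eq:green}
2\iint A\nabla u\cdot\nabla u+\|\phi^{\out}\|_w^2=\|\phi\|_w^2.
\ee
Moreover, $\|u\|_{L^2(0,T;V)}\le C\|\phi\|_w$. If $\phi\le M$ for some $M\ge0$, then $u\le M$.
\end{theorem}

\begin{remark}
The equation considered in \cite[\S6]{Ko} is $wu_t=(u_x/r)_x-qu$, with a nonnegative Sturm--Liouville operator. Let $y_0$ be a positive solution of $(y'/r)'=qy$. The Liouville transformation $u=y_0\tilde u$, $\tilde x=\int_0^xr/y_0^2$ reduces the equation to \eqref{eq:tw} with the locally integrable weight $wy_0^4/r$. So for a finite slab, neither similarity nor symmetry of the coefficients is needed. The price is that the data are attained in the sense of \eqref{eq:bc}, whereas similarity gives convergence in $L^2_w$. For bounded $\phi$, the convergence in \eqref{eq:bc} holds locally in $L^2_w$.
\end{remark}

\subsection{Traces}
Let $\mathcal B$ be the algebra of all $\beta\in C^2(\R)$ whose derivative has compact support. Such functions extend continuously to $[-\infty,\infty]$.

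\begin{lemma}\label{lem:trace}
Let $u\in L^2(0,T;V)$ be a solution. Then $u(t)$ has limits $u_0$ and $u_T$ on $\Omega_+\cup\Omega_-$ as $t\downarrow0$ and $t\uparrow T$. For $\beta\in\mathcal B$, $\zeta\in C^1[0,T]$, and bounded $\chi\in H^1(\Omega)$ with compact support,
\begin{multline}\label{eq:tr}
\zeta(T)\int w\beta(u_T)\chi\,dx-\zeta(0)\int w\beta(u_0)\chi\,dx\\
=\iint w\beta(u)\chi\zeta'-\iint\zeta\,A\nabla u\cdot\nabla\big(\beta'(u)\chi\big).
\end{multline}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain} and approximation of $\chi$, the function $t\mapsto\int w\beta(u(t))\chi\,dx$ agrees at the Lebesgue points of $u$ with an absolutely continuous function on $[0,T]$. Its derivative is
\be\label{eq:der}
-\int A\nabla u\cdot\nabla\big(\beta'(u)\chi\big)\,dx.
\ee
Hence, as $t\downarrow0$, the functions $\beta(u(t))$ have a weak$^*$ limit $[\beta]$ in $L^\infty(\Omega_+\cup\Omega_-)$. We claim that $[\beta^2]=[\beta]^2$.

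The functions $E_s(x)=\int_0^s|\nabla u(t,x)|^2dt$ are integrable and decrease to $0$ a.e.\ as $s\downarrow0$. Applying the Lebesgue differentiation theorem to each $E_{1/k}$, we see that for almost every $x_0$
\[
\varepsilon_r:=(E_{r^2})_{B(x_0,r)}\to0\qquad\text{as }r\to0.
\]
Take such an $x_0$ with $w(x_0)\ne0$ that is also a Lebesgue point of $w$, $w[\beta]$ and $w[\beta^2]$. Let $\chi_r=r^{-d}\chi((\cdot-x_0)/r)$, where $\chi\in C_c^\infty(B_1)$ and $\int\chi=1$.

Choose a Lebesgue point $t_r\in(0,r^2)$ of $u$ at which the mean of $r^2|\nabla u(t_r)|^2$ over $B(x_0,r)$ is at most $2\varepsilon_r$. Put $l_r=u(t_r)_{B(x_0,r)}$. By the Poincar\'e inequality, the mean of $|u(t_r)-l_r|$ over this ball tends to $0$. Since $\beta$ is bounded and Lipschitz,
\[
\int w\beta(u(t_r))\chi_r\,dx=w(x_0)\beta(l_r)+o(1).
\]
On the other hand, \eqref{eq:der} gives
\[
\Big|\int w\big(\beta(u(t_r))-[\beta]\big)\chi_r\,dx\Big|\le C_\beta\big(\varepsilon_r+\varepsilon_r^{1/2}\big).
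\]
Therefore $[\beta](x_0)=\lim\beta(l_r)$. The same numbers $l_r$ serve for $\beta^2$, and the claim follows.

Thus $\beta(u(t))$ converges locally in $L^2_w$, and hence in measure on bounded subsets of $\Omega_+\cup\Omega_-$. Since $\arctan$ is a uniform limit of elements of $\mathcal B$, the limit $u_0$ exists and $[\beta]=\beta(u_0)$. The endpoint $T$ is treated in the same way. Finally, \eqref{eq:tr} follows from \eqref{eq:der}.
\end{proof}

\begin{lemma}\label{lem:green}
If a solution $u\in L^2(0,T;V)$ satisfies \eqref{eq:bc} with $\phi\in L^2_w$, then \eqref{eq:green} holds.
\end{lemma}

\begin{proof}
We first construct $\chi_j\in H^1(\Omega)$ with compact supports such that
\be\label{eq:cut}
0\le\chi_j\le1,\qquad\chi_j\to1\ \text{a.e.},\qquad\iint u^2|\nabla\chi_j|^2\to0.
\ee
Choose $u^j\to u$ in $L^2(0,T;V)$, each $u^j$ vanishing for $x$ outside a compact subset of $\Omega$. Choose a locally finite family $0\le\rho_i\in C_c^\infty(\Omega)$ with $\|\rho_i\|_V\le2^{-i}$ and $\sum\rho_i>0$ everywhere. Put
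\[
H(x)=\|u(\cdot,x)\|_{L^2(0,T)}+\sum_i\rho_i(x),\qquad H_j(x)=\|(u-u^j)(\cdot,x)\|_{L^2(0,T)}+\sum_{i>j}\rho_i(x).
\]
Then $H_j=H$ outside a compact set, $\nabla H\in L^2$, and $\nabla H_j\to0$ in $L^2$. Passing to a subsequence, we also have $H_j\to0$ a.e. The functions $\chi_j=(1-H_j/H)_+$ satisfy \eqref{eq:cut}, because
\[
H|\nabla\chi_j|\le|\nabla H_j|+\min(1,H_j/H)|\nabla H|.
\]

Take $0\le\beta\in\mathc{B}$ with $\beta(s)=s^2$ for $|s|\le1$ and $\beta(\pm\infty)>0$, and put $\beta_k(s)=k^2\beta(s/k)$. Then $\beta_k(s)\to s^2$ on $[-\infty,\infty]$, and
\[
\beta_k(s)\le Cs^2,\qquad|\beta_k'(s)|\le C|s|,\qquad|\beta_k''|\le C.
\]
Formula \eqref{eq:tr} with $\zeta=1$ reads
\[
\int|w|\beta_k(\phi^{\out})\chi_j\,dx=\int|w|\beta_k(\phi)\chi_j\,dx-\iint A\nabla u\cdot\nabla\big(\beta_k'(u)\chi_j\big).
\]
Let $k\to\infty$ and then $j\to\infty$. By dominated convergence and \eqref{eq:cut}, the right-hand side tends to $\|\phi\|_w^2-2\iint A\nabla u\cdot\nabla u$. Fatou's lemma shows that $\phi^{\out}\in L^2_w$. Then dominated convergence applies on the left as well.
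\end{proof}

\subsection{Proof of Theorem \ref{th:wp}}
{\em Uniqueness.} If $\phi=0$, then $\nabla u=0$ by Lemma \ref{lem:green}. So $u$ depends only on $t$. Testing the equation with $\zeta(t)\varphi_*(x)$ shows that $u$ is constant, and \eqref{eq:bc} shows that $u=0$.

{\em Existence for bounded data.} Let $\phi\in L^2_w$ be bounded. We use elliptic regularization. On $X=L^2(0,T;V)\cap H^1(0,T;L^2_w)$ consider, for $0<\varepsilon\le1$, the bounded form
\begin{align*}
\mathfrak a(u,\eta)={}&\iint\big(\varepsilon|w|u_t\eta_t+wu_t\eta+A\nabla u\cdot\nabla\eta\big)\\
&+\int\big(w_+u(0)\eta(0)+w_-u(T)\eta(T)\big)\,dx.
\end{align*}
We have
\be\label{eq:coer}
\mathfrak a(u,u)=\iint\big(\varepsilon|w|u_t^2+A\nabla u\cdot\nabla u\big)+\tfrac12\|u(0)\|_w^2+\tfrac12\|u(T)\|_w^2.
\ee
By \eqref{eq:poinc} the form is coercive. So there is $u^\varepsilon\in X$ with
\[
\mathfrak a(u^\varepsilon,\eta)=\int\phi\,\big(w_+\eta(0)+w_-\eta(T)\big)\,dx,\qquad\eta\in X.
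\]

Suppose that $\phi\le M$ with $M>0$, and take $\eta=(u^\varepsilon-M)_+$. Then
\[
\mathfrak a(\eta,\eta)=\int(\phi-M)\big(w_+\eta(0)+w_-\eta(T)\big)\,dx\le0,
\]
and so $u^\varepsilon\le M$. The same argument applies to $-u^\varepsilon$. Thus the functions $u^\varepsilon$ are uniformly bounded. Taking $\eta=u^\varepsilon$ shows that all terms of \eqref{eq:coer} are bounded uniformly in $\varepsilon$.

Along a sequence $\varepsilon\to0$ we therefore have weak limits $u$ of $u^\varepsilon$ in $L^2(0,T;V)$, and $f_0,f_T$ of $u^\varepsilon(0),u^\varepsilon(T)$ in $L^2_w$. Let $\eta=\zeta(t)\chi(x)$ with $\zeta\in C^1[0,T]$ and $\chi\in C_c^\infty(\Omega)$. Integrating by parts in $t$ and passing to the limit, we obtain
\begin{multline*}
\iint\big(A\nabla u\cdot\nabla\eta-wu\eta_t\big)\\
=\int(w_+\phi-w_-f_0)\eta(0)\,dx+\int(w_-\phi-w_+f_T)\eta(T)\,dx.
\end{multline*}
Hence $u$ is a bounded solution. Compare this identity with \eqref{eq:tr}, where $\beta(s)=s$ on an interval containing the range of $u$. We find $wu_0=w_+\phi-w_-f_0$ and $wu_T=w_+f_T-w_-\phi$. This is \eqref{eq:bc}.

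{\em General data.} For the bounded solutions just constructed, \eqref{eq:der} gives
\[
\int wu(t)\varphi_*\,dx=\int wu_0\varphi_*\,dx-\int_0^t\!\!\int A\nabla u\cdot\nabla\varphi_*.
\]
Together with \eqref{eq:green} and \eqref{eq:poinc}, this yields $\|u\|_{L^2(0,T;V)}\le C\|\phi\|_w$.

Now approximate $\phi\in L^2_w$ by its truncations. By linearity, the corresponding solutions converge in $L^2(0,T;V)$ to a solution $u$, and their traces at $0$ and $T$ converge in $L^2_w$. The right-hand side of \eqref{eq:tr} is continuous under convergence in $L^2(0,T;V)$. Hence the traces of $u$ are the limits of the traces of the approximations, and $u$ satisfies \eqref{eq:bc}. The norm estimate and the bound $u\le M$ pass to the limit, and \eqref{eq:green} holds by Lemma \ref{lem:green}.\qed

\end{document}
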